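\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPsi}{\psi_{\mathrm{cyc}}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\xra}[1]{\xrightarrow{#1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{introthm}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $p$ be a prime, $Q$ a commutative algebra over
$\Z[\frac1p, e^{2\pi i/p}]$, and $Z$ a closed subset of $\Spec(Q)$.
Brown, Miller, Thompson and Walker proved that the $p$-th cyclic Adams
operation on $K_0^Z(Q)$ satisfies the four axioms of Gillet and Soul\'e;
over a field, the first three are due to Haution. We give a short,
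self-contained proof of this theorem. It rests on one identity, which compares
the tensor power of a mapping cone with the mapping cone of a tensor power.
The existence of the operation, its additivity, and its value on a Koszul
complex are all read off from this identity.
\end{abstract}

\title{Cyclic Adams operations via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Serre's Vanishing Conjecture was settled in the 1980s by Roberts \cite{Rob85}
and by Gillet and Soul\'e \cite{GS87}. The second of these proofs takes place
in the Grothendieck groups $K_0^Z(Q)$ of bounded complexes of finitely
generated projective $Q$-modules that are exact outside a closed set
$Z \subseteq \Spec(Q)$. It requires, for a single integer $k \geq 2$,
operators $\psi^k$ on these groups with four properties:
\begin{enumerate}
\item[(A1)] $\psi^k$ is additive;
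\item[(A2)] $\psi^k$ respects the products induced by tensor product;
\item[(A3)] $\psi^k$ commutes with extension of scalars and enlargement of
supports;
\item[(A4)] $\psi^k$ multiplies by $k$ the class in $K_0^{V(a)}(Q)$ of the
Koszul complex $K(a) = (Q \xra{a} Q)$.
\end{enumerate}

Gillet and Soul\'e obtain such operators from a $\lambda$-ring structure.
When $k = p$ is prime and $Q$ is an algebra over
$A_p = \Z[\frac1p, e^{2\pi i/p}]$, one can instead imitate a formula of Atiyah
\cite[2.7]{Ati66} and set
$$
\cPsi^p([X]) = [T^p(X)^{(1)}] - [T^p(X)^{(\zeta)}].
$$
Here $\zeta$ is the image in $Q$ of $e^{2\pi i/p}$, and the superscripts
indicate eigenspaces for the cyclic permutation of the factors of
$T^p(X) = X^{\otimes p}$. The purpose of this paper is to give a simpler proof
of the following theorem of Brown, Miller, Thompson and Walker
\cite[Theorem 3.7]{BMTW}.

\begin{introthm} \label{introthm}
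(Stated in full as Theorem \ref{axioms}.)
On commutative $A_p$-algebras, the formula above gives well-defined operators
$\cPsi^p$, and they satisfy (A1)--(A4) with $k = p$.
\end{introthm}

Serre's Vanishing Conjecture follows by the argument of Gillet and Soul\'e;
see \cite[Corollary 3.13]{BMTW}.

The proof in \cite{BMTW} begins by constructing power operations with values in
equivariant Grothendieck groups for all the symmetric groups, using induction
products and a monoid of power series. Additivity then comes from a double
coset decomposition. Axiom (A4) is a separate calculation: one diagonalizes
the cyclic action on the exterior algebra $T^p(K(a))$, factors this complex
accordingly, applies a trace with values in
$K_0^{V(a)}(Q) \otimes \Z[e^{2\pi i/p}]$, and evaluates a cyclotomic product.
The same method is used for matrix factorizations in \cite{BMTWmf}. Earlier,
Haution \cite[II.3]{Haution} had proved (A1)--(A3) for schemes over a field
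without power operations, by reducing short exact sequences to direct sums.
(Our references to his thesis follow the account in \cite{BMTW}.) The shortest
previous route to Theorem \ref{introthm} that we know of is Haution's argument
followed by the calculation just described.

Our observation is that (A1) and (A4) are two cases of one formula. Write
$\phi(U) = [U^{(1)}] - [U^{(\zeta)}]$. We show in Theorem \ref{conethm} that
$$
\phi\bigl(T^p(\cone f)\bigr) = \phi\bigl(\cone T^p(f)\bigr)
\quad \text{in } K_0^Z(Q)
$$
for every chain map $f \colon X \to Y$ whose cone is supported on $Z$,
\emph{whether or not $X$ and $Y$ are}. If they are, the formula says that
$\cPsi^p$ is well defined and additive. If $f$ is multiplication by $a$ on $Q$,
it says that $\cPsi^p([K(a)])$ is $[K(a^p)]$, which equals $p[K(a)]$. Thus one
filtration argument replaces the power operations (or the reduction to direct
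sums) and also the diagonalization of the Koszul complex. Equivariant
Grothendieck groups and cyclotomic coefficients are not needed.

Several ingredients are not new. Expanding a $p$-th tensor power and discarding
the free orbits is a classical device. It is used in \cite{Haution} and
\cite{BMTW}, and by K\"ock \cite[Proposition 1.13]{Kock} for $K$-theory without
supports. A filtered version of it proves the exactness of the functor
$X \mapsto (X^{\otimes p})^{tC_p}$ on spectra
\cite[Proposition III.1.1]{NS18}, which is an analogue of our formula without
supports. Tensor powers of complexes appear already in Atiyah's treatment of
relative $K$-theory \cite[\S 3]{Ati66}, and \cite{BMTW} credits the operator
$\cPsi^2$ to unpublished work of Roberts, Hashimoto and Nori. Our proofs of
(A2) and (A3) are in substance those of \cite{BMTW}. What we have not found in
the literature is the formula with a support condition on the cone alone, and
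the resulting proof of (A4).

\section{Tensor powers of mapping cones} \label{seccone}

Fix a prime $p$, a commutative $A_p$-algebra $Q$, and a closed subset $Z$ of
$\Spec(Q)$. Let $\zeta \in Q$ be the image of $e^{2\pi i/p}$. By a
\emph{complex} we always mean a bounded complex of finitely generated
projective $Q$-modules. Let $\cP^Z(Q)$ be the category of complexes whose
localization at each prime outside $Z$ is acyclic. The abelian group $K_0^Z(Q)$
has a generator $[X]$ for each $X \in \cP^Z(Q)$, a relation
$[X] = [X'] + [X'']$ for each exact sequence $0 \to X' \to X \to X'' \to 0$,
and a relation $[X] = [Y]$ for each quasi-isomorphism $X \to Y$.

The cone of a chain map $f \colon X \to Y$ is the graded module
$Y \oplus \Sigma X$, where $\Sigma$ denotes suspension. Its differential is the
sum of $d_Y \oplus d_{\Sigma X}$ and the map $\Sigma X \to Y$ given by $f$.
For $X, Y \in \cP^Z(Q)$, the exact sequence
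$0 \to Y \to \cone f \to \Sigma X \to 0$ and its special case $f = \id_X$ give
\begin{equation} \label{coneclass}
[\cone f] = [Y] - [X].
\end{equation}
By flatness, a tensor product of quasi-isomorphisms of complexes is a
quasi-isomorphism, and a tensor product with an acyclic factor is acyclic.
In particular, the functor $T^p(X) = X^{\otimes p}$ preserves $\cP^Z(Q)$.

A \emph{$C_p$-complex} is a complex $U$ with a chain automorphism $\sigma$ such
that $\sigma^p = \id$. For example, the symmetric group $S_p$ acts on $T^p(X)$
by permuting the factors, with the Koszul sign rule, and we take $\sigma$ to be
the cycle $(1 \, 2 \, \cdots \, p)$. The cone of an equivariant chain map is
again a $C_p$-complex. The orthogonal idempotents
$\frac1p \sum_{k \in \Z/p} \zeta^{-jk} \sigma^k$, for $j \in \Z/p$, split every
$C_p$-complex naturally as
\begin{equation} \label{eigen}
U = \bigoplus_{j \in \Z/p} U^{(\zeta^j)},
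\qquad U^{(\eta)} := \ker(\sigma - \eta).
\end{equation}
For a $C_p$-complex $U$ lying in $\cP^Z(Q)$, we may therefore define
$$
\phi(U) := [U^{(1)}] - [U^{(\zeta)}] \in K_0^Z(Q).
$$
By \eqref{eigen}, $\phi$ vanishes on acyclic $C_p$-complexes, is additive on
equivariant short exact sequences, and satisfies $\phi(U) = [U]$ when
$\sigma = \id$. If $h \colon U \to V$ is an equivariant chain map with
$U, V \in \cP^Z(Q)$, then \eqref{coneclass}, applied to each eigenspace, gives
\begin{equation} \label{phicone}
\phi(\cone h) = \phi(V) - \phi(U).
\end{equation}

\begin{thm} \label{conethm}
Let $f \colon X \to Y$ be a chain map of complexes such that
$\cone f \in \cP^Z(Q)$. Then $\cone T^p(f) \in \cP^Z(Q)$, and
$$
\phi\bigl(T^p(\cone f)\bigr) = \phi\bigl(\cone T^p(f)\bigr) \in K_0^Z(Q).
$$
\end{thm}

\begin{rem}
One would like to filter $T^p(\cone f)$ by the number of factors $\Sigma X$, as
in \cite[\S 2]{BMTW}, but the layers need not be supported on $Z$. The remedy
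is to take first the cone of a map to $T^p(\cone f)$ from an acyclic complex.
This leaves $\phi$ unchanged and gives every layer the correct support.
\end{rem}

\begin{proof}[Proof of Theorem \ref{conethm}]
Put $g_0 = f$ and $g_1 = \id_{\Sigma X}$, and consider the chain map
$$
g = g_0 \oplus g_1 \colon \
\cone(\id_X) = X \oplus \Sigma X \longrightarrow Y \oplus \Sigma X = \cone f.
$$
We compute $\phi(U)$ in two ways for $U := \cone T^p(g)$. The source of
$T^p(g)$ is acyclic, so $\phi(U) = \phi(T^p(\cone f))$ by \eqref{phicone}.

On the other hand, expanding the tensor power gives a decomposition of graded
modules, indexed by words $w = w_1 \cdots w_p$ in the letters $0$ and $1$:
$$
U = \bigoplus_w U_w, \qquad
U_w := \cone(g_{w_1} \otimes \cdots \otimes g_{w_p}).
$$
The automorphism $\sigma$ permutes the summands by rotating the words. At each
prime outside $Z$ both $g_0$ and $g_1$ are quasi-isomorphisms, so every complex
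$U_w$ lies in $\cP^Z(Q)$. This includes $U_{0 \cdots 0} = \cone T^p(f)$.

The differential of $U$ is the sum of the differentials of the $U_w$ and of
terms induced by the maps $\Sigma X \to X$ and $\Sigma X \to Y$. Each of the
latter changes one letter from $1$ to $0$. Hence the sum $F_i$ of those $U_w$
for which $w$ has at most $i$ ones is a $\sigma$-stable subcomplex of $U$, and
$F_i/F_{i-1}$ is the direct sum of the complexes $U_w$ for which $w$ has
exactly $i$ ones. It follows that each $F_i$ lies in $\cP^Z(Q)$ and that
$$
\phi(U) = \sum_O \phi(U_O), \qquad U_O := \bigoplus_{w \in O} U_w,
$$
where $O$ runs over the orbits of words under rotation.

Since $p$ is prime, the orbit $O$ of a non-constant word $w$ has $p$ elements,
so that $U_O = \bigoplus_{k \in \Z/p} \sigma^k U_w$. For
$\eta \in \{1, \zeta\}$, the projection $U_O^{(\eta)} \to U_w$ is then an
isomorphism of complexes, with inverse
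$u \mapsto \sum_k \eta^{-k} \sigma^k u$. Thus
$\phi(U_O) = [U_w] - [U_w] = 0$. The word $1 \cdots 1$ also contributes zero,
because $U_{1 \cdots 1}$ is the cone of an identity map. Only the word
$0 \cdots 0$ remains, and so $\phi(U) = \phi(\cone T^p(f))$.
\end{proof}

\section{Cyclic Adams operations}

We keep the notation of \S \ref{seccone}. The following lemma shows that the
choice of primitive root of unity is immaterial. It is
\cite[II.3.6]{Haution} and \cite[Lemma 3.3]{BMTW}, and we recall the proof.

\begin{lem} \label{conj}
For every complex $X$ and every nonzero $j \in \Z/p$, the complexes
$T^p(X)^{(\zeta)}$ and $T^p(X)^{(\zeta^j)}$ are isomorphic.
\end{lem}

\begin{proof}
As $\sigma^j$ is a $p$-cycle, there is $\tau \in S_p$ with
$\sigma \tau = \tau \sigma^j$. The automorphism $\tau$ of $T^p(X)$ carries
$T^p(X)^{(\zeta^i)}$ into $T^p(X)^{(\zeta^{ij})}$ for all $i$. Since
$i \mapsto ij$ permutes $\Z/p$, these maps are isomorphisms by \eqref{eigen}.
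\end{proof}

\begin{thm} \label{axioms}
Let $p$ be a prime, $Q$ a commutative $A_p$-algebra, and
$Z \subseteq \Spec(Q)$ a closed subset.
\begin{enumerate}
\item There is a unique group endomorphism $\cPsi^p$ of $K_0^Z(Q)$ such that
$$
\cPsi^p([X]) = [T^p(X)^{(1)}] - [T^p(X)^{(\zeta)}]
\quad \text{for all } X \in \cP^Z(Q).
$$

\item Let $W \subseteq \Spec(Q)$ be closed, and write $\cup$ for the product
induced by $\otimes_Q$. For all $\alpha \in K_0^Z(Q)$ and
$\beta \in K_0^W(Q)$,
$$
\cPsi^p(\alpha \cup \beta) = \cPsi^p(\alpha) \cup \cPsi^p(\beta)
\in K_0^{Z \cap W}(Q).
$$

\item Let $\rho \colon \Spec(R) \to \Spec(Q)$ be a morphism over $\Spec(A_p)$,
and let $W \subseteq \Spec(R)$ be a closed subset containing $\rho^{-1}(Z)$.
Then
$$
\cPsi^p \circ \rho^* = \rho^* \circ \cPsi^p \colon K_0^Z(Q) \to K_0^W(R).
$$

\item For arbitrary $a_1, \dots, a_n \in Q$, the Koszul complex
$K = K(a_1) \otimes \cdots \otimes K(a_n)$ satisfies
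$$
\cPsi^p([K]) = p^n [K] \in K_0^{V(a_1, \dots, a_n)}(Q).
$$
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Definition 3.2]{BMTW} the operator is introduced by the formula
$[X] \mapsto \sum_j e^{2\pi i j/p} \, [T^p(X)^{(\zeta^j)}]$. This agrees with
the formula in (1), by Lemma \ref{conj} and because the primitive $p$-th roots
of unity sum to $-1$. Since $[X] - [Y] = [X \oplus \Sigma Y]$, every element of
$K_0^Z(Q)$ is the class of a complex, and so the two operators are equal.
\end{rem}

\begin{proof}[Proof of Theorem \ref{axioms}]
(1) We must check that $\psi(X) := \phi(T^p(X))$ respects the defining
relations of $K_0^Z(Q)$. For any chain map $f \colon X \to Y$ in $\cP^Z(Q)$,
Theorem \ref{conethm} and \eqref{phicone} give
$$
\psi(\cone f) = \psi(Y) - \psi(X).
$$
If $f$ is a quasi-isomorphism, then $T^p(\cone f)$ is acyclic, and so
$\psi(X) = \psi(Y)$. If $0 \to X \xra{f} Y \to Y' \to 0$ is exact in
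$\cP^Z(Q)$, then the natural map $\cone f \to Y'$ is a quasi-isomorphism, and
so $\psi(Y') = \psi(\cone f) = \psi(Y) - \psi(X)$.

(2) We may take $\alpha = [X]$ and $\beta = [Y]$. For $j \in \Z/p$, put
$$
x_j = [T^p(X)^{(\zeta^j)}] \in K_0^Z(Q), \qquad
y_j = [T^p(Y)^{(\zeta^j)}] \in K_0^W(Q).
$$
Reordering the factors, with the Koszul sign rule, identifies
$T^p(X \otimes Y)$ with $T^p(X) \otimes T^p(Y)$ and $\sigma$ with
$\sigma \otimes \sigma$. By \eqref{eigen}, its $\zeta^k$-eigenspace therefore
has class $\sum_j x_j \cup y_{k-j}$. Lemma \ref{conj} says that $y_j = y_1$ for
all $j \neq 0$, so only the terms $j = 0$ and $j = 1$ survive in the following
sum:
\begin{align*}
\cPsi^p(\alpha \cup \beta)
&= \sum_{j \in \Z/p} x_j \cup (y_{-j} - y_{1-j})
 = x_0 \cup (y_0 - y_1) + x_1 \cup (y_1 - y_0) \\
&= (x_0 - x_1) \cup (y_0 - y_1) = \cPsi^p(\alpha) \cup \cPsi^p(\beta).
\end{align*}

(3) The functor $R \otimes_Q -$ commutes with $T^p$ and with the action of
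$\sigma$. It also commutes with the decomposition \eqref{eigen}, which is
defined by idempotents with coefficients in $A_p$.

(4) By (2) it is enough to treat a single element $a$. Regard $Q$ as a complex
in degree $0$, and let $f \colon Q \to Q$ be multiplication by $a$, so that
$\cone f = K(a)$. Then $T^p(Q) = Q$ with $\sigma = \id$, and $T^p(f)$ is
multiplication by $a^p$. Theorem \ref{conethm}, with $Z = V(a)$, gives
$$
\cPsi^p([K(a)]) = [K(a^p)].
$$
It remains to recall why $[K(a^p)] = p[K(a)]$ in $K_0^{V(a)}(Q)$. Consider the
chain map $K(a^i) \to K(a^{i+1})$ given by $1$ in degree $1$ and by $a$ in
degree $0$. Its cone contains the cone $K(a)$ of the degree $0$ component as a
subcomplex, with acyclic quotient $Q \xra{1} Q$. By \eqref{coneclass} we get
$[K(a^{i+1})] - [K(a^i)] = [K(a)]$, and summing over $1 \leq i \leq p-1$
finishes the proof.
\end{proof}

\begin{rem}
The ring $Q$ is assumed Noetherian in \cite{BMTW}, but this played no role
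above. Nor did we ever choose a splitting of an exact sequence: the
decomposition of a cone as a graded module is part of its definition. With
stalks in place of localizations, the same proofs therefore apply to bounded
complexes of finite locally free sheaves on any scheme over $\Spec(A_p)$.
\end{rem}

\end{document}
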